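\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Strictly Weak Doubly Ergodic Transformation]{An Explicit Rigid, Strictly Weak Doubly Ergodic Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loh and Silva that an infinite measure-preserving rank-one transformation can be rigid and weak doubly ergodic without having ergodic cartesian square. Each height set of our example is an arithmetic progression together with one extra point. A small variation gives examples of $\alpha$-type for every $\alpha\in[0,1]$.
\end{abstract}

\subjclass[2020]{Primary 37A40; Secondary 37A25}

\keywords{Infinite Measure, Rank-One, Weak Double Ergodicity, Rigidity}

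\maketitle

\section{Introduction}

Conditions that characterize weak mixing on a probability space need not agree once the invariant measure is infinite, a phenomenon that goes back to Kakutani and Parry \cite{KaPa63}. This note concerns the gap between two such conditions. We begin with the definitions.

Let $T$ be an invertible measure-preserving transformation of a nonatomic $\sigma$-finite standard space $(X,\mu)$, and let $\N=\{1,2,\ldots\}$. We call $T$ \textbf{weak doubly ergodic} if any two sets $A,B$ of positive measure admit a $k\in\N$ with
\[
\mu(A\cap T^{-k}A)>0\quad\text{and}\quad\mu(B\cap T^{-k}A)>0.
\]
This holds whenever $T\times T$ is ergodic. We call $T$ \textbf{conservative} if each set $A$ of positive measure satisfies the first inequality for some $k\in\N$, and \textbf{rigid} if there is a sequence $k_n\to\infty$ such that $\mu(A\cap T^{k_n}A)\to\mu(A)$ for every set $A$ of finite measure.

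Bowles, Fidkowski, Marinello and Silva \cite{BFMS01} found weak doubly ergodic transformations whose cartesian square is not conservative, and so is not ergodic. Loh and Silva \cite[Theorems 6.4 and 6.5]{LoSi17} showed that failure of conservativity is not the only obstruction: there is a rank-one $T$ which is weak doubly ergodic and rigid, so that all its cartesian powers are conservative, and yet $T\times T$ is not ergodic. Their construction alternates arithmetic progressions with staircases of inductively chosen length. Its analysis uses a double approximation lemma from \cite{BFMS01}, estimates on differences of triangular numbers, and a criterion for products from \cite{CFKLPSV}.

We prove the same theorem without these tools, using the height sets
\[
H_n=\{0,\,h_n,\,2h_n,\ldots,\,nh_n\}\cup\{2nh_n+1\}.
\]
The progression gives rigidity. The triple $0,\ nh_n,\ 2nh_n+1$ gives weak double ergodicity by the pigeonhole principle, because $\sum 1/n=\infty$. The square is not ergodic because $\sum 1/n^2<\infty$: we write down an invariant set that fills exactly one sixth of the unit square.

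The closest earlier constructions are the transformations of finite ergodic index of Adams and Silva \cite[Section 3]{AdSi14} and of Danilenko \cite[Theorem 0.1]{Da14}. From them we take the idea of adjoining a few exceptional subcolumns to a long progression, so that the behavior of products depends on the series $\sum r_n^{-k}$, where $r_n$ is the number of cuts. Their non-ergodicity proofs, like the one in \cite{LoSi17}, discard a summable proportion of tuples and then remove one stage at a time, and Lemma~\ref{L:notergodic} is a short form of that argument. The results of \cite{AdSi14,Da14} do not address weak double ergodicity when the square is not ergodic. What we add is that one extra subcolumn already forces it. The pattern $\{0,m,2m+1\}$ that this subcolumn creates is the height set of Chac\'on's transformation.

Section~\ref{S:rank1} fixes notation, and Section~\ref{S:DE} gives a condition for weak double ergodicity. The example and the main result, Theorem~\ref{T:main}, are in Section~\ref{S:main}. The appendix, which is not needed for the main result, recovers the $(1-q^{-1})$-type examples of \cite[Theorem 9.6]{LoSi17} and extends them to all types.

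\section{Rank-One Transformations}\label{S:rank1}

A \textbf{column} $C_n$ is a stack of $h_n$ disjoint intervals of equal length, its \textbf{levels}, placed at heights $0,\ldots,h_n-1$. We also write $C_n$ for the union of the levels. We start from $C_1=I=[0,1)$, so $h_1=1$. To form $C_{n+1}$, cut $C_n$ into $r_n\ge2$ subcolumns of equal width, put new intervals (\textbf{spacers}) on top of some of them, and stack from left to right. The heights in $C_{n+1}$ of the bases of the $r_n$ subcolumns make up the \textbf{height set} $H_n$. Moving each point up one level defines a \textbf{rank-one} transformation $T$ of $X=\bigcup_n C_n$, which preserves Lebesgue measure $\mu$ and is invertible after a null set is discarded.

We use two textbook facts (see e.g.\ \cite{Si08}). First, every set of finite measure can be approximated in measure by a union of levels of some column. In particular, a set of positive measure fills more than two thirds of some level. Second, $T$ is conservative and ergodic; that is, for $A,B$ of positive measure there is an $\ell\in\N$ with $\mu(A\cap T^{\ell}B)>0$.

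For $x\in C_n$, let $p_n(x)$ be the height of $x$ in $C_n$. Then
\begin{equation}\label{E:digits}
p_{n+1}(x)=p_n(x)+x_n,
\end{equation}
where the \textbf{digit} $x_n\in H_n$ records the subcolumn containing $x$. Since the cuts are of equal width, on any level of $C_N$ the digits $x_N,x_{N+1},\ldots$ are independent and uniformly distributed for the normalized measure. Also, for fixed $x$ and $k\in\Z$, the definition of $T$ gives
\begin{equation}\label{E:shift}
p_n(T^kx)=p_n(x)+k\quad\text{for all large } n.
\end{equation}

\section{A Condition for Weak Double Ergodicity}\label{S:DE}

\begin{proposition}\label{P:WDE}
Let $T$ be a rank-one transformation with $\sum_n 1/r_n=\infty$. If each $H_n$ contains a triple $\{0,m_n,2m_n+1\}$ with $m_n\in\N$, then $T$ is weak doubly ergodic.
\end{proposition}

\begin{proof}
We claim that for every set $D$ of positive measure and every $\ell\in\N$ there is an $m\in\N$ with
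\begin{equation}\label{E:triple}
\mu\big(D\cap T^{-m}D\cap T^{-2m-\ell}D\big)>0.
\end{equation}

First let $\ell=1$. Choose a level $J$ of some column $C_N$ with $\mu(D\cap J)>\frac23\mu(J)$. As $\prod_{n\ge N}(1-3/r_n)=0$, almost every $x\in J$ has a first index $n\ge N$ with $x_n\in\{0,m_n,2m_n+1\}$. Sort the points of $J$ by this index and by the preceding digits $x_N,\ldots,x_{n-1}$. Up to a null set, this partitions $J$ into countably many sets of the form
\[
K\sqcup T^{m}K\sqcup T^{2m+1}K,
\]
where $K$ is a level of $C_{n+1}$ and $m=m_n$. The set $D$ fills more than two thirds of one of them. For that one, the subsets $K\cap D$, $K\cap T^{-m}D$ and $K\cap T^{-2m-1}D$ of $K$ have measures adding up to more than $2\mu(K)$, so their intersection has positive measure.

Next suppose that the set $D'$ in \eqref{E:triple} has positive measure for some $\ell$ and $m$. By the case just proved, there is an $m'\in\N$ such that $x$, $T^{m'}x$, $T^{2m'+1}x$ lie in $D'$ for a positive measure set of $x$. Then $x$, $T^{m+m'}x$, $T^{2(m+m')+\ell+1}x$ lie in $D$. The claim follows by induction.

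Now let $A,B$ have positive measure. Choose $\ell\in\N$ so that $D=A\cap T^{\ell}B$ has positive measure, take $m$ as in \eqref{E:triple}, and put $k=m+\ell$. For each $x$ in the set in \eqref{E:triple}, the map $T^k$ sends $T^mx\in A$ to $T^{2m+\ell}x\in A$, and sends $T^{-\ell}x\in B$ to $T^mx\in A$. Hence $A\cap T^{-k}A$ and $B\cap T^{-k}A$ both have positive measure.
\end{proof}

\section{A Rigid, Strictly Weak Doubly Ergodic Transformation $T$}\label{S:main}

Cut $C_n$ into $r_n=n+2$ subcolumns. Put $(n-1)h_n+1$ spacers on the next-to-last subcolumn, $(2n+1)h_n+1$ spacers on the last, and none on the others. This defines a rank-one transformation $T$ with
\[
H_n=\{0,h_n,\ldots,nh_n\}\cup\{2nh_n+1\},\qquad h_{n+1}=2(\max H_n+h_n).
\]
The upper half of $C_{n+1}$ consists of new spacers. So $\mu(C_{n+1})\ge2\mu(C_n)$, whence $\mu(X)=\infty$, and
\begin{equation}\label{E:half}
0\le p_n(x)<h_n/2\quad\text{for all } x\in I \text{ and } n\in\N.
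\end{equation}

\begin{lemma}\label{L:notergodic}
There is a $T\times T$-invariant set whose intersection with $I\times I$ has measure $1/6$. Hence $T\times T$ is not ergodic.
\end{lemma}

\begin{proof}
In increasing order, the nonnegative elements of $H_n-H_n$ are
\[
0,\ h_n,\ \ldots,\ nh_n,\quad nh_n+1,\ (n+1)h_n+1,\ \ldots,\ 2nh_n+1.
\]
Call $d\in H_n-H_n$ \textbf{isolated} if $|d|\notin\{nh_n,nh_n+1\}$. An isolated difference is at distance at least $h_n$ from every other element of $H_n-H_n$. Exactly four pairs in $H_n\times H_n$ have a difference that is not isolated, namely $(0,nh_n)$, $(nh_n,2nh_n+1)$ and their reversals. Thus the set
\[
E=\{(x,y)\in I\times I:\ x_n-y_n \text{ is isolated for every } n\in\N\}
\]
has measure
\[
\prod_{n=1}^\infty\left(1-\frac4{(n+2)^2}\right)=\prod_{n=1}^\infty\frac{n(n+4)}{(n+2)^2}=\frac16.
\]

Suppose that $(x,y)\in E$ and that $(x',y')=(T^kx,T^ky)\in I\times I$ for some $k\in\Z$. Put
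\[
e_n=\big(p_n(x)-p_n(y)\big)-\big(p_n(x')-p_n(y')\big).
\]
Then $|e_n|<h_n$ by \eqref{E:half}, and $e_n=0$ for all large $n$ by \eqref{E:shift}. By \eqref{E:digits},
\[
e_{n+1}-e_n=(x_n-y_n)-(x'_n-y'_n).
\]
If $e_{n+1}=0$, the right side has absolute value less than $h_n$. As $x_n-y_n$ is isolated, the right side is then zero, and so $e_n=0$. By downward induction every $e_n$ vanishes. Therefore $x'_n-y'_n=x_n-y_n$ for all $n$, and $(x',y')\in E$. So the invariant set $\bigcup_{k\in\Z}(T\times T)^kE$ meets $I\times I$ exactly in $E$.
\end{proof}

\begin{theorem}\label{T:main}
The infinite measure-preserving rank-one transformation $T$ is rigid and weak doubly ergodic. All its cartesian powers are conservative, but $T\times T$ is not ergodic.
\end{theorem}

\begin{proof}
Proposition~\ref{P:WDE} applies with $m_n=nh_n$, and Lemma~\ref{L:notergodic} shows that $T\times T$ is not ergodic.

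Let $A$ be a union of levels of $C_N$, and let $n\ge N$. The map $T^{h_n}$ carries the part of $A$ in each of the first $n$ subcolumns of $C_n$ onto the part in the next subcolumn. So
\[
\mu(A\cap T^{h_n}A)\ge\frac{n}{n+2}\,\mu(A),
\]
and $\mu(A\triangle T^{h_n}A)\to0$. By approximation this limit holds for every set of finite measure, so $T$ is rigid. For a cartesian power of $T$, the same limit holds for finite unions of rectangles with sides of finite measure, and again extends by approximation. Thus every cartesian power is rigid, hence conservative.
\end{proof}

\section{Appendix: $\alpha$-type Transformations}

Following \cite{OsHa71}, a transformation $T$ is of \textbf{$\boldsymbol\alpha$-type} if
\[
\limsup_{k\to\infty}\mu(A\cap T^kA)=\alpha\mu(A)
\]
for every set $A$ of finite measure. To prescribe $\alpha\in[0,1]$, we keep a proportion $\alpha$ of the progression and spread out the rest, as in the Sidon constructions of Ryzhikov \cite{Ry11}; compare also \cite[Theorem 0.2]{Da14}.

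At stage $n$ let $a_n=\lfloor\alpha n\rfloor$. Define integers $b_0<\cdots<b_n$, depending on $n$, by $b_i=i$ for $i\le a_n$ and $b_i=2b_{i-1}+1$ for $a_n<i\le n$. Put $m_n=b_nh_n$, and let $T_\alpha$ be the rank-one transformation with
\[
H_n=\{b_0h_n,\ldots,b_nh_n\}\cup\{2m_n+1\},\qquad h_{n+1}=2(\max H_n+h_n).
\]
As before, $r_n=n+2$, the upper half of $C_{n+1}$ consists of new spacers, and the measure is infinite. Note that $T_1=T$.

\begin{theorem}
For every $\alpha\in[0,1]$, the transformation $T_\alpha$ is weak doubly ergodic and of $\alpha$-type, and $T_\alpha\times T_\alpha$ is not ergodic.
\end{theorem}

\begin{proof}
Proposition~\ref{P:WDE} gives weak double ergodicity. A nonnegative element of $H_n-H_n$ either lies in $[0,m_n]$ and is a multiple of $h_n$, or lies in $[m_n+1,2m_n+1]$ and is congruent to $1$ modulo $h_n$. Each of $m_n$ and $m_n+1$ is the difference of exactly one pair. So the proof of Lemma~\ref{L:notergodic} applies with $m_n$ in place of $nh_n$.

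By approximation it is enough to compute the type when $A$ is a union of levels of some $C_N$. As in Theorem~\ref{T:main}, for $n\ge N$ we have
\[
\mu(A\cap T_\alpha^{h_n}A)\ge\frac{a_n}{n+2}\,\mu(A).
\]

For the upper bound, let $n>N$ and $h_n/2\le k<h_{n+1}/2$. For $u\in H_n$, the set $A_u=\{x\in A: x_n=u\}$ has measure $\mu(A)/(n+2)$, and its heights in $C_{n+1}$ lie in $[u,u+h_n/2)$. The map $T_\alpha^k$ raises these heights by $k$ without leaving $C_{n+1}$. So $A_u$ can meet $T_\alpha^kA$ only if
\begin{equation}\label{E:window}
|u-v-k|<h_n/2\quad\text{for some } v\in H_n.
\end{equation}
This forces $v<u$, and in particular $u\ne0$. If $u=b_ih_n$ with $i>a_n$, then $u-v$ lies in $[(b_{i-1}+1)h_n,\,b_ih_n]$. These intervals are at distance at least $h_n$ from one another, so at most one such $u$ satisfies \eqref{E:window}. There are only $a_n+1$ other nonzero elements of $H_n$. Therefore
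\[
\mu(A\cap T_\alpha^kA)\le\frac{a_n+2}{n+2}\,\mu(A).
\]
Since $n\to\infty$ as $k\to\infty$, and $a_n/n\to\alpha$, the two bounds give the result.
\end{proof}

\end{document}
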